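\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cV{\mathcal V}
\def\s{\sigma}
\def\bs{\bar\sigma}
\def\<{\langle}
\def\>{\rangle}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Spin{\operatorname{Spin}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\wt{\operatorname{wt}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

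\begin{document}

\title[A Hurwitz theorem for systems of quadrics]
{A Hurwitz theorem for systems of quadrics and a characterization of
the Cartan cubic among semistable cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a semistable $k$-dimensional space of quadratic forms
in $n$ variables admits no quadratic relation if $k<5n/8$, and that for
$k=5n/8$ every such relation comes from the equations of the spinor
tenfold. It follows that the singular locus of a semistable cubic
hypersurface in $\P^N$ has dimension at most $(37N-50)/57$, with
equality only for the secant variety of the Cayley plane.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zak \cite{Z}, a smooth nondegenerate complex variety
$X\subset\P^N$ whose secant variety $SX$ is not the whole space has
dimension at most $\frac{2N-4}3$. Equality holds for just four
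varieties, the {\em Severi varieties}, of dimensions $2$, $4$, $8$ and
$16$. They correspond to the four composition algebras in the theorem
of Hurwitz, and each of them is the singular locus of the cubic
hypersurface $SX$. The last one is the Cayley plane
$\mathbb{OP}^2\subset\P^{26}$, whose secant variety is called the
{\em Cartan cubic}.

In response to a question of Hwang \cite{H}, Fu, Jeong and Zak
\cite{FJZ} proved that these four are the only irreducible cubics with
nonzero Hessian, smooth singular locus and a nonzero prolongation of
the Lie algebra of infinitesimal automorphisms. They also showed that
smoothness cannot be omitted. In fact, singular examples are plentiful.
Let $Q$ be a nondegenerate quadratic form on a vector space $W$, and
call a quadratic map $\s:U\to W$ {\em isotropic\/} if $Q(\s(u))=0$ for
all $u$. For every such map the cubic
\begin{equation}\label{e.model}
F_\s(t,u,v)=t\,Q(v)-2\,Q(v,\s(u)),\qquad (t,u,v)\in\C\oplus U\oplus W,
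\end{equation}
has the prolongation $(t,u,v)\mapsto(t^2,tu,\s(u))$ (cf.
\cite[Example~3.5]{FJZ}). Conversely, an isotropic map appears in the
second fundamental form of the singular locus of any cubic
(Lemma~\ref{l.form}).

In coordinates, an isotropic map is an identity
$q_1^2+\dots+q_r^2=0$ between quadratic forms. Every composition
formula for sums of squares gives one, so a classification is not to be
expected; cf. \cite{Ko} for forms in three variables. The Cartan cubic
is obtained from the {\em spinor map\/} $\C^{16}\to\C^{10}$, whose
components are the equations of the spinor tenfold $\S_5\subset\P^{15}$.

\begin{question}
Are the spinor map and the Cartan cubic still extremal when no
smoothness, homogeneity or algebra structure is assumed?
\end{question}

We show that they are, under the sole hypothesis of semistability in
the sense of geometric invariant theory. A $k$-dimensional subspace
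$\Sigma\subset\Sym^2U^*$ is called {\em semistable\/} if its Pl\"ucker
point $\bigwedge^k\Sigma$ is semistable for $\SL(U)$.

\begin{main}\hfill
\begin{itemize}
\item[(i)] Let $\Sigma$ be a semistable $k$-dimensional space of
quadratic forms in $n$ variables. Suppose that $q_1^2+\dots+q_r^2=0$
for some linearly independent $q_1,\dots,q_r\in\Sigma$, $r\ge1$. Then
$$
5n\le 8k.
$$
If equality holds, then the map $(q_1,\dots,q_r)$ is a linear
projection followed by an orthogonal direct sum of spinor maps.
\item[(ii)] Let $Y\subset\P^N$ be a singular semistable cubic
hypersurface, and let $Y'$ be its singular locus. Then
$$
\dim Y'\le\frac{37N-50}{57},
$$
and equality holds if and only if $Y$ is the Cartan cubic.
\end{itemize}
\end{main}

The bound in~(i) is attained whenever $16$ divides $n$. The inequality
behind it contains the bound $d\le8$ of Hurwitz for the dimension of a
normed division algebra (Remark~\ref{r.Hurwitz}). It also yields a
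sharp analogue of Zak's bound for singular varieties with semistable
second fundamental form whose secant variety lies on a cubic
(Corollary~\ref{c.Zak}).

The closest earlier results assume or produce a Clifford algebra. When
$U$ is a spinor module, isotropy is the identity underlying super
Yang--Mills theory in dimensions $3$, $4$, $6$ and $10$ (see
\cite{BH}, and \cite{W} for a treatment by tensor identities).
Landsberg \cite{L} found Clifford modules in the second fundamental
forms of secant defective varieties. In~(i) no Clifford relations are
available, and they emerge only in the case of equality.

As for~(ii), Park \cite{P} proved that for $N\ge3$ semistable cubics
have canonical singularities and minimal exponent at least $(N+1)/9$.
Their singular loci also play a role in arithmetic \cite{BBGW}. The
tangent spaces to $Y'$ at its smooth points lie on $Y$ (cf.
\cite[Lemma~2.2]{S}), which gives an elementary bound for $\dim Y'$
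with Zak's slope $\frac23$ (Remark~\ref{r.Zak}). The point of~(ii) is
that the true slope is smaller. We do not determine it: it lies
between $\frac{17}{27}$ and $\frac{37}{57}$, and we obtain the value
$\frac{17}{27}$ only under an additional hypothesis
(Proposition~\ref{p.sharp}).

The proof has two steps. In Section~\ref{s.2} we prove a sharp trace
inequality for isotropic maps. The Kempf--Ness theorem turns it into a
statement about weights valid for {\em all\/} isotropic maps
(Theorem~\ref{t.weights}), and~(i) follows. The invariant used there
is modelled on Derksen's $G$-stable rank \cite{D}; cf. also \cite{KP}.
In Section~\ref{s.3} we apply this statement to cubics. We end with
examples concerning sharpness and the role of the hypotheses.

\section{Quadratic relations between quadrics}\label{s.2}

We work over $\C$ and denote a form and its polarization by the same
letter. If rational weights $w_1,\dots,w_n$ are assigned to linear
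coordinates, then $\wt f$ denotes the least weight of a monomial of
$f$, and $\wt0=\infty$. By the Hilbert--Mumford criterion, a basis
$q_1,\dots,q_k$ of a semistable space of quadrics and a semistable
cubic form $F$ in $n$ variables satisfy
\begin{equation}\label{e.HM}
\sum_j\wt q_j\le\frac{2k}n\sum_iw_i,\qquad\qquad
\wt F\le\frac3n\sum_iw_i.
\end{equation}
A space of quadrics or a hypersurface whose stabilizer acts irreducibly
on the underlying vector space is semistable, since otherwise the
stabilizer would preserve Kempf's optimal flag \cite{Ke}.

Throughout this section $\s:U\to W$ is an isotropic map, $n=\dim U$ and
$r=\dim W\ge1$. The spinor map is the nonzero $\Spin_{10}$-equivariant
quadratic map from a half-spin representation to $\C^{10}$; it is
unique up to a scalar. We call $\s$ {\em octonionic\/} if it is a linear
projection followed by an orthogonal direct sum of $r/10$ spinor maps.

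\begin{definition}\label{d.weights}
A {\em weight system\/} for $\s$ consists of coordinates $u_i$ on $U$
with rational weights $w_i\ge0$, a basis $e_a$ of $W$ and rational
numbers $s_a$ such that
\begin{itemize}
\item[a)] $Q(e_a,e_b)=0$ unless $s_a+s_b=1$;
\item[b)] $\wt\s_a\ge s_a$ for all $a$, where $\s=\sum\s_ae_a$.
\end{itemize}
We denote by $\lambda(\s)$ the minimum of $\sum w_i$ over all weight
systems.
\end{definition}

The choice $w_i=\frac14$, $s_a=\frac12$ is always possible. The minimum
exists, because the admissible vectors $(w,s)$ are the rational points
of a finite union of rational polyhedra. Since $Q$ is nondegenerate, a)
implies that $\sum s_a=r/2$. We may always assume that $0\le s_a\le1$,
as a) and~b) survive if each $s_a$ is replaced by the nearest point of
$[0,1]$.

\begin{theorem}\label{t.weights}
For every isotropic map one has $\lambda(\s)\le\frac25r$. If equality
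holds, then $\s$ is octonionic.
\end{theorem}

Fix coordinates on $U$ and a $Q$-orthonormal basis of $W$, and view the
components $\s_a$ as complex symmetric matrices, so that
$\sum_a(u^t\s_au)^2=0$. A bar denotes complex conjugation, and matrices
carry the Hermitian product $\<X,X'\>=\tr(XX'^*)$. The main step
towards Theorem~\ref{t.weights} is the following inequality.

\begin{proposition}\label{p.trace}
Suppose that the numbers $\tr(\s_a\bs_b)$ are real and that the
Hermitian matrix $M=\sum\s_a\bs_a$ satisfies $M\le1$. Then
$\tr M\le\frac85r$. If equality holds, then $\s$ is octonionic.
\end{proposition}

\begin{proof}
After a real orthogonal change of basis in $W$ we have
$\tr(\s_a\bs_b)=2\tau_a\delta_{ab}$. Discarding zero matrices only
strengthens the inequality, so we assume that all $\tau_a>0$. Put
$$
p_j=\sum_a\tau_a^j,\qquad M_0=M,\qquad M_1=\sum_a\tau_a\s_a\bs_a,
\qquad\Delta=M-M_1.
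$$
Then $\tr M=2p_1$ and $\tr M_1=2p_2$. Polarizing the identity
$\sum(u^t\s_au)^2=0$ and contracting with an arbitrary matrix $Z$, we
get
\begin{equation}\label{e.Fierz}
\sum_a\bigl(\s_a(Z+Z^t)\s_a+\tr(\s_aZ)\,\s_a\bigr)=0.
\end{equation}
For $Z=\bs_b$ this reads
\begin{equation}\label{e.tau}
\sum_a\s_a\bs_b\s_a=-\tau_b\s_b.
\end{equation}

Write $P_{ab}=\s_a\bs_b=S_{ab}+iA_{ab}$ with $S_{ab}$ and $A_{ab}$
Hermitian. As $P_{ab}^*=P_{ba}$, the matrices $S_{ab}$ are symmetric and
the $A_{ab}$ are skew in the indices $a,b$. Consider the following
self-adjoint operators on the space of $n\times n$ matrices:
\begin{gather*}
\Phi_j(X)=\sum_a\tau_a^j\,\s_aX^t\bs_a\quad(j=0,1),\qquad\Phi=\Phi_0,\\
\cS(X)=\sum_{a,b}\tr(S_{ab}X)S_{ab},\qquad
\cA(X)=\sum_{a,b}\tr(A_{ab}X)A_{ab}.
\end{gather*}
The operators $\cS$ and $\cA$ are positive semidefinite. Their sum
$G=\cS+\cA$ and difference $E=\cS-\cA$ are given by
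$$
G(X)=\sum_{a,b}\tr(P_{ba}X)P_{ab},\qquad
E(X)=\sum_{a,b}\tr(P_{ab}X)P_{ab}.
$$
For operators we use the product $(T,T')=\Tr(TT'^*)$, and we put
$\theta_j=(G,\Phi_j)$. We need three lemmas.

\begin{lemma}\label{l.identities}
For $j=0,1$ one has
\begin{gather*}
(\Phi,\Phi)=4p_2,\qquad(E,\Phi_j)=2p_{3+j},\qquad
\Tr\cA=\tfrac12\tr M^2+p_2,\\
(\Phi^2,\Phi^2)=(G,G),\qquad(\Phi^2,\Phi)=\theta_0,\qquad
(G+\Phi^2,E)=\theta_1.
\end{gather*}
\end{lemma}

\begin{proof}
Write an operator as $T(X)_{ij}=\sum T_{ijkl}X_{lk}$ and put
$T^\sharp_{ijkl}=T_{ilkj}$. Then $\sharp$ is a unitary involution
interchanging $X\mapsto\tr(CX)B$ and $X\mapsto BXC$. Since the $\s_a$
are symmetric, $\Phi_j^\sharp=\Phi_j$. Moreover,
$$
G^\sharp(X)=\sum_{a,b}\s_a\bs_bX\s_b\bs_a=\Phi^2(X).
$$
Now put $Z=\bs_bX$ in \eqref{e.Fierz}, multiply by $\bs_b$ on the right
and sum over $b$. Using the conjugate of \eqref{e.tau}, we obtain
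$$
E^\sharp(X)+E(X)=-\sum_{a,b}\s_aX^t\,\bs_b\s_a\bs_b=\Phi_1(X).
$$
We also have
$(\Phi_i,\Phi_j)=\sum\tau_a^i\tau_b^j\,|\tr(\s_a\bs_b)|^2=4p_{i+j+2}$.
All the claims about scalar products follow from these formulas and the
unitarity of $\sharp$. Finally, $\Tr G=\tr M^2$, and $\Tr E=-2p_2$ by
\eqref{e.tau}.
\end{proof}

\begin{lemma}\label{l.Bessel}
$(G,G)\le2p_2+\theta_1$.
\end{lemma}

\begin{proof}
Put $B_{abc}=\s_a\bs_b\s_c$, let $Z_{abc}=\frac12(B_{abc}+B_{abc}^t)$,
and let
$$
t_{abc}=\<B_{abc},B_{abc}^t\>=\tr(\s_a\bs_b\s_c\bs_a\s_b\bs_c).
$$
By definition $\theta_1=\sum\tau_at_{abc}$. Since $t_{abc}=t_{cab}$,
also $\theta_1=\sum\tau_bt_{abc}$. Next, $(G,G)=\sum|D_{abcd}|^2$, where
$$
D_{abcd}=\tr(\s_a\bs_b\s_c\bs_d)=\<Z_{abc},\s_d\>.
$$
We have $D_{abcd}=D_{cdab}$ and $\tau_b/\tau_d+\tau_d/\tau_b\ge2$.
Together with Bessel's inequality for the orthogonal system $\{\s_d\}$,
this gives
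$$
(G,G)\le\sum\frac{\tau_b}{\tau_d}|D_{abcd}|^2
\le2\sum\tau_b\|Z_{abc}\|^2=\sum\tau_b\|B_{abc}\|^2+\theta_1.
$$
It remains to note that
$\sum_{a,c}\|B_{abc}\|^2=\tr(\bar M\bs_bM\s_b)\le2\tau_b$.
\end{proof}

\begin{lemma}\label{l.theta}
One has $\Delta\ge0$ and $\theta_j\le\tr(M_j\Delta)-2p_{3+j}$ for
$j=0,1$. If equality holds, then $S_{ab}\s_c=\s_c\bar S_{ab}$ for all
$a,b,c$.
\end{lemma}

\begin{proof}
By \eqref{e.tau},
$$
0\le2\sum_{a,b}S_{ab}^2=\sum_{a,b}(P_{ab}P_{ba}+P_{ab}P_{ab})
=\sum_a\s_a\bar M\bs_a-M_1\le\Delta.
$$
For a Hermitian matrix $S$ we have
$$
\<\s_cS^t\bs_c,S\>=\<(S\s_c)^t,S\s_c\>\le\|S\s_c\|^2
=\tr(\s_c\bs_cS^2),
$$
with equality only if $S\s_c$ is symmetric. Hence
$2(\cS,\Phi_j)\le\tr(M_j\Delta)$. Since $G=2\cS-E$, the claim follows
from Lemma~\ref{l.identities}.
\end{proof}

We return to the proof of Proposition~\ref{p.trace}. Put
$K=2\Phi^2-\frac25\Phi-\cS-3\cA$. The scalar product of two positive
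semidefinite operators is nonnegative, so that
$$
\Omega=(K,K)+4(\cS,\cA)+16\bigl(\cA,(\Phi+\tfrac35)^2\bigr)\ge0.
$$
Since $(\cS+3\cA,\cS+3\cA)+4(\cS,\cA)=(G,5G-4E)$, expanding and applying
Lemma~\ref{l.identities} gives
\begin{align*}
\Omega={}&4(\Phi^2,\Phi^2)-\tfrac85(\Phi^2,\Phi)
+\tfrac4{25}(\Phi,\Phi)+(G,5G-4E)\\
&-4(\Phi^2,E)+\bigl(\Phi,\tfrac{56}5G-\tfrac{52}5E\bigr)
+\tfrac{144}{25}\Tr\cA\\
={}&9(G,G)-4\theta_1+\tfrac{48}5\theta_0+\tfrac{72}{25}\tr M^2
+\tfrac{32}5p_2-\tfrac{104}5p_3.
\end{align*}
Now use Lemma~\ref{l.Bessel}, then Lemma~\ref{l.theta}, and the
inequality $\tr M^2\le\tr M=2p_1$. The result is
$$
0\le\tr\bigl((\tfrac{48}5M+5M_1)\Delta\bigr)+\tfrac{144}{25}p_1
+\tfrac{122}5p_2-40p_3-10p_4.
$$
As $M_1=M-\Delta$, $\Delta\ge0$ and $M\le1$, the first term equals
$$
\tfrac{63}5\tr(M\Delta)+\tfrac15\tr M^2-5\tr(\Delta-\tfrac15M)^2
\le\tfrac{126}5(p_1-p_2)+\tfrac25p_1.
$$
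Therefore
$$
\sum_a\varphi(\tau_a)\ge0,\qquad\text{where}\quad
\varphi(\tau)=\tfrac{784}{25}\tau-\tfrac45\tau^2-40\tau^3-10\tau^4.
$$
The function $\varphi$ is strictly concave for $\tau\ge0$, with
$\varphi(\frac45)=0$ and $\varphi'(\frac45)=-\frac{336}5$. Thus
$\varphi(\tau)\le\frac{336}5(\frac45-\tau)$, and so $p_1\le\frac45r$, as
required.

Suppose that equality holds. Then all $\tau_a=\frac45$, the matrix $M$
is a projector, and $S_{ab}\s_c=\s_c\bar S_{ab}$. The last relation and
its conjugate show that $S_{ab}$ commutes with every $P_{cd}$, so the
$S_{ab}$ commute with each other. Their joint spectral projectors $\Pi$
are real polynomials in the $S_{ab}$, whence $\Pi\s_c=\s_c\Pi^t$. After a
unitary change of coordinates, the $\s_c$ are therefore block diagonal,
and on each block $S_{ab}$ is a real scalar $g_{ab}$. On a block where
$M=\sum S_{aa}$ vanishes, all the $\s_c$ vanish.

Consider a block of size $n'$ on which $M=1$, and diagonalize $(g_{ab})$
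by a real orthogonal transformation. On this block
$$
\s_a\bs_b+\s_b\bs_a=2g_a\delta_{ab},\qquad\sum_ag_a=1,\qquad
\sum_a\s_a\bs_b\s_a=(2g_b-1)\s_b.
$$
By \eqref{e.tau}, each nonzero $g_b$ equals $\frac1{10}$, so there are
exactly ten of them. For distinct $a,b,c$ among these ten indices,
$$
\tr(\s_a\bs_b)=10\tr(\s_a\bs_b\s_c\bs_c)=10\tr(\s_c\bs_a\s_b\bs_c)
=\tr(\s_b\bs_a)=-\tr(\s_a\bs_b),
$$
so these traces vanish. The block is itself an isotropic map, and
\eqref{e.tau} applied to it gives $\frac{n'}{20}=\frac45$, i.e.
$n'=16$. The ten matrices
$\sqrt{10}\,\bigl(\begin{smallmatrix}0&\s_a\\ \bs_a&0
\end{smallmatrix}\bigr)$ thus define the irreducible $32$-dimensional
Clifford module. Its two halves are dual half-spin representations, and
the block is the spinor map. Finally, $10(g_{ab})$ is the orthogonal
projector onto the subspace of $W$ spanned by the block. These
projectors add up to the identity, because
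$\tr(\s_a\bs_b)=\frac85\delta_{ab}$ for the full matrices. Hence they
are mutually orthogonal, and $\s$ is octonionic.
\end{proof}

\begin{remark}\label{r.Hurwitz}
Let $x\cdot y$ be a bilinear product on $\mathbb R^d$ with
$|x\cdot y|=|x||y|$. The map
$\bigl(|x|^2-|y|^2,\ 2\,x\cdot y,\ i(|x|^2+|y|^2)\bigr)$ is isotropic,
its traces $\tr(\s_a\bs_b)$ are real, and $M$ is the scalar $d+2$. After
rescaling, Proposition~\ref{p.trace} gives $2d\le\frac85(d+2)$, that is,
$d\le8$.
\end{remark}

\begin{lemma}\label{l.open}
The orbit of an octonionic map under $\GL(U)\times\SO(W)$ is open in the
variety of isotropic maps $U\to W$.
\end{lemma}

\begin{proof}
A tangent vector to this variety at $\s$ is a quadratic map $\beta$ with
$Q(\s,\beta)=0$, i.e. a syzygy with quadratic coefficients between the
components of $\s$. The minimal resolution of $\S_5$ has Betti numbers
$1,10,16,16,10,1$ in degrees $0,2,3,5,6,8$ (see \cite{Ku}). So the
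syzygies of the spinor map are generated by sixteen linear ones, which
must be the relations $Q(\s(u),\s(u,u'))=0$, $u'\in\C^{16}$. For a sum
in disjoint sets of variables the resolution is the tensor product of
the resolutions, and one only has to add the Koszul syzygies. Hence
$$
\beta(u)=\s(u,\xi u)+\eta\,\s(u),\qquad
\xi\in\mathfrak{gl}(U),\quad\eta\in\mathfrak{so}(W).
$$
Thus every tangent vector is tangent to the orbit.
\end{proof}

We use the theorem of Kempf and Ness \cite{KN} in the form given by King
\cite[Proposition~2.5 and Theorem~6.1]{Ki}. Let a reductive group
$\Gamma$ act linearly on a Hermitian space $\cV$, a maximal compact
subgroup acting unitarily, and let $\chi$ be a character which is
trivial on the kernel of the action. Let $x\in\cV$, and suppose that
$\<\chi,\gamma\>\ge0$ for each one-parameter subgroup $\gamma$ such that
$\lim_{t\to0}\gamma(t)x$ exists. Then $\overline{\Gamma x}$ contains a
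point $x'$ with
\begin{equation}\label{e.moment}
\<\xi x',x'\>=d\chi(\xi)\qquad\text{for all }
\xi\in\operatorname{Lie}\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.weights}]
We may assume that $\lambda=\lambda(\s)>0$. Choose positive even integers
$p,q$ with $q=2p\lambda$. Let $\Gamma=\GL(U^*)\times\SO(W)\times\C^*$ act
on
$$
\cV=(\Sym^2U^*\otimes W)\oplus(U^*)^{\oplus n},
$$
where $z\in\C^*$ multiplies the first summand by $z^{-1}$ and fixes the
second. The character $\chi(g,h,z)=(\det g)^pz^{-q}$ is trivial on the
kernel, where $g=1$ and $z=\pm1$. Put $x=(\s,\ell)$, where $\ell$ is a
basis of $U^*$.

Let $\gamma$ have weights $w_i$ on a basis of $U^*$, weights $\nu-s_a$ on
a basis $e_a$ of $W$, and third component $t^\nu$. Then $Q(e_a,e_b)=0$
unless $s_a+s_b=2\nu$. The limit of $\gamma(t)x$ exists exactly when all
$w_i\ge0$ and $\wt\s_a\ge s_a$. If $\nu>0$, dividing by $2\nu$ yields a
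weight system, so that $\<\chi,\gamma\>=p\sum w_i-q\nu\ge0$. For
$\nu\le0$ this inequality is obvious.

Hence there is a point $(\s',\ell')\in\overline{\Gamma x}$ satisfying
\eqref{e.moment}. The map $\s'$ is isotropic. Put
$M'=\sum\s'_a\bs'_a$ and view $\ell'$ as a square matrix. For the three
factors of $\Gamma$, condition \eqref{e.moment} reads
$$
2M'+\ell'\ell'^*=p\cdot1,\qquad
\tr(\s'_a\bs'_b)=\tr(\s'_b\bs'_a),\qquad\tr M'=q.
$$
So Proposition~\ref{p.trace} applies to $\sqrt{2/p}\,\s'$, and it gives
$4\lambda=2q/p\le\frac85r$. In the case of equality $\s'$ is octonionic.
By Lemma~\ref{l.open} its orbit meets the orbit of $\s$, and so $\s$ is
octonionic as well.
\end{proof}

\begin{proof}[Proof of part~{\rm(i)} of the Main Theorem]
Take a minimal weight system for $\s=(q_1,\dots,q_r)$, and complete the
components $\s_a$ to a basis of $\Sigma$. The added forms have
nonnegative weight. By \eqref{e.HM} and Theorem~\ref{t.weights},
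$$
\frac r2=\sum_as_a\le\frac{2k}n\,\lambda(\s)\le\frac{4kr}{5n}.
$$
Thus $5n\le8k$. Equality forces $\lambda(\s)=\frac25r$, so that $\s$ is
octonionic.
\end{proof}

\section{Singular loci of cubic hypersurfaces}\label{s.3}

Let $Y\subset\P^N$ be defined by a nonzero cubic form $F$, and let $Y'$
be the common zero locus of the partial derivatives of $F$. Let
$X\subset Y'$ be an irreducible subvariety of dimension $n$, put
$e=N-n$, and let $x$ be a smooth point of $X$. Choose coordinates
$(t,u,y)\in\C\oplus\C^n\oplus\C^e$ such that $x=(1:0:0)$ and the
embedded tangent space to $X$ at $x$ is $\{y=0\}$. In the chart $t=1$
the variety $X$ is locally a graph $y=y(u)$. The quadratic terms of the
functions $y_j(u)$ span the {\em second fundamental form\/} $\Sigma_x$.

\begin{lemma}\label{l.form}
After a linear change of the coordinates $y$, one can write $y=(v,z)$
with $v\in\C^r$, $0\le r\le e$, so that
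\begin{equation}\label{e.form}
F=t\,Q(v)-2\,Q(v,\s(u))+R(u,v,z).
\end{equation}
Here $Q$ is nondegenerate, $\s$ is isotropic, and every monomial of $R$
has degree at least two in $(v,z)$. On $X$ one has $v=\s(u)+O(u^3)$.
\end{lemma}

\begin{proof}
Since $x\in Y'$, we have $F=tH(u,y)+C(u,y)$. The function $f=H+C$ and
its derivatives vanish on $X$, where $y=O(u^2)$. The terms of order one
in the derivatives show that $H$ does not involve $u$. So we may assume
that $H=Q(v)$ with $Q$ nondegenerate. Write
$$
C=C_0(u)-2\,Q(v,\s(u))+\sum_jz_j\rho_j(u)+R,
$$
with $R$ as in the statement. On $X$, the terms of order two in
$\partial f/\partial u$, $\partial f/\partial z$ and
$\partial f/\partial v$ give respectively $C_0=0$, $\rho_j=0$ and
$v=\s(u)+O(u^3)$. The term of order four in $f_{|X}$ is then
$-Q(\s(u))$, which must vanish.
\end{proof}

\begin{corollary}\label{c.Zak}
Let $X\subset\P^N$ be an irreducible nondegenerate variety of dimension
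$n$, with arbitrary singularities, whose secant variety lies on a cubic
hypersurface. Suppose that, for general $x\in X$, the space $\Sigma_x$ is
semistable of dimension $N-n$. Then $n\le\frac8{13}N$.
\end{corollary}

\begin{proof}
The cubic form satisfies $F(x,x,x')=0$ for all $x,x'$ in the affine cone
over $X$. As $X$ is nondegenerate, it follows that $X\subset Y'$, and
also that $F(x,\cdot,\cdot)\ne0$ for general $x$. Thus $r\ge1$ in
Lemma~\ref{l.form}. The components of $\s$ are part of a basis of
$\Sigma_x$, and part~(i) of the Main Theorem gives $5n\le8(N-n)$.
\end{proof}

We now prove part~(ii) of the Main Theorem, in which nothing is assumed
about $\Sigma_x$.

\begin{theorem}\label{t.cubic}
Let $Y\subset\P^N$ be a semistable cubic hypersurface, and let $X$ be an
irreducible component of $Y'$ of codimension $e$ in $\P^N$. Then
$57e\ge20N+50$, and equality holds if and only if $Y$ is the Cartan
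cubic.
\end{theorem}

\begin{proof}
Write $F$ as in \eqref{e.form}. Cones are unstable, so $r\ge1$. Take a
minimal weight system for $\s$ with $0\le s_a\le1$, and let $v_a$ be the
coordinates dual to its basis $e_a$. Assign new weights by
$$
t\mapsto-\tfrac12,\qquad u_i\mapsto\tfrac12w_i,\qquad
v_a\mapsto\tfrac12(1+s_a),\qquad z_j\mapsto\tfrac12.
$$
If $Q(e_a,e_b)\ne0$, then $s_a+s_b=1$, so $tv_av_b$ has weight $1$ and
$v_a\s_b$ has weight at least $1$. The monomials of $R$ also have weight
at least $1$. Hence $\wt F\ge1$. By \eqref{e.HM} and
Theorem~\ref{t.weights},
\begin{equation}\label{e.bound}
\frac{N+1}3\le-\frac12+\frac{\lambda(\s)}2+\frac e2+\frac r4
\le\frac{19}{20}\,e-\frac12,
\end{equation}
which is the required inequality.

The Cartan cubic is semistable, since $E_6$ acts irreducibly on
$\C^{27}$. It has $N=26$ and $e=10$, so it gives equality. It remains to
show that, up to projective equivalence, at most one cubic does so.

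Suppose that equality holds in \eqref{e.bound}. Then $r=e=10j$ and $\s$
is octonionic. Give weight $\frac14$ to the $16j$ variables on which
$\s$ depends, weight $\frac12$ to the $v_a$ and weight $0$ to the other
variables. Then \eqref{e.HM} gives
$$
\frac{19j-1}2=\frac{N+1}3\le9j.
$$
Hence $j=1$, $N=26$, $n=16$, and $\s:U\to W$ is the spinor map.

Write $R=R_1(u,v)+R_0(v)$, where $R_1\in U^*\otimes\Sym^2W^*$. In the
chart $t=1$ we have $F=Q(v-\s(u))+R_1+R_0$. The term of order five of
this function on $X$ is $R_1(u,\s(u))$. So $R_1$ lies in the kernel of
the substitution map
$$
U^*\otimes\Sym^2W^*\longrightarrow\Sym^5U^*.
$$
This map is $\Spin_{10}$-equivariant, and its source has dimension
$880$. A product of highest weight vectors in a polynomial ring is
nonzero, so the map is injective on the Cartan component, which has
dimension $720$. Its kernel therefore has dimension at most $160$.

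On the other hand, the kernel contains $Q(v,\s(u,Lv))$ for every
$L\in\Hom(W,U)$, because $Q(\s(u),\s(u,\cdot))=0$. By the Clifford
relations, the form $Q(v,\s(\cdot,\cdot))$ is nondegenerate when
$Q(v)\ne0$, so this element vanishes only for $L=0$. Since
$\dim\Hom(W,U)=160$, we conclude that $R_1=4\,Q(v,\s(u,Lv))$ for some
$L$. The substitution $u\mapsto u+Lv$ now removes $R_1$, and otherwise
changes only $R_0$.

When $R_1=0$, the equation $\partial F/\partial v=0$ gives
$v=\s(u)+O(u^4)$ on $X$. The term of order six of $F$ on $X$ then shows
that $R_0(\s(u))=0$. The image of $\s$ is the cone $Q=0$, so $R_0$ is
divisible by $Q$ and is removed by a change of $t$. Thus $F$ is the
cubic \eqref{e.model} of the spinor map.
\end{proof}

\begin{remark}\label{r.Zak}
Without Theorem~\ref{t.weights} one can still give $t,u,v,z$ the weights
$-1,0,1,1$ in \eqref{e.form}. This yields $\dim Y'\le\frac{2N-4}3$,
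which is Zak's number. The two bounds agree for $N=26$, and that of
Theorem~\ref{t.cubic} is stronger exactly when $N>26$.
\end{remark}

\begin{proposition}\label{p.sharp}
In the setting of Theorem~\ref{t.cubic}, let $U_0$ be the common kernel
of the forms in $\Sigma_x$. Suppose that $\Sigma_x$ is semistable as a
space of quadrics on $\C^n/U_0$. Then $27e\ge10(N+1)$.
\end{proposition}

\begin{proof}
Let $I\subset\C^r$ be the linear span of the image of $\s$. If
$Q_{|I}\ne0$, then $Q\circ\s=0$ is a nontrivial quadratic relation in
$\Sigma_x$. By part~(i) of the Main Theorem, $\s$ then depends on at
most $\frac85e$ variables. Give these weight $\frac14$, give $v$ and $z$
weight $\frac12$, and give the other variables weight $0$. Then
\eqref{e.HM} yields $\frac{N+1}3\le\frac9{10}e$.

If $Q_{|I}=0$, then $Q(v,\s(u))$ involves at most $r/2$ independent
linear forms in $v$. Take them as coordinates of weight $1$, give the
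other coordinates among $(v,z)$ weight $\frac12$, and give $t$ and $u$
weight $0$. This yields the stronger bound $\frac{N+1}3\le\frac34e$.
\end{proof}

The following examples show what is sharp in the above results and why
the hypotheses are needed.

\begin{example}\label{e.examples}\hfill
\begin{itemize}
\item[(i)] Let $\s$ be the direct sum of $j$ spinor maps. Its components
span a space with $n=16j$ and $k=10j$. This space is semistable, since
the wreath product of $\Spin_{10}$ with the symmetric group acts
irreducibly on $\C^{16j}$. So part~(i) of the Main Theorem is sharp. The
closure of $\{(1:u:\s(u))\}$ in $\P^{26j}$ lies in the singular locus of
the cubic \eqref{e.model}, hence its secant lines lie on this cubic. So
Corollary~\ref{c.Zak} is sharp as well.

\item[(ii)] The sum of $j$ Cartan cubics in disjoint sets of variables
is semistable for the same reason, and it has $N+1=27j$ and $e=10j$. At
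a general point of its singular locus, the second fundamental form is
the space in~(i). Thus Proposition~\ref{p.sharp} is sharp, and the slope
$\frac{37}{57}$ in the Main Theorem cannot be replaced by a number less
than $\frac{17}{27}$.

\item[(iii)] Let $(\omega_{ij})$ be a skew $l\times l$ matrix of
variables, $l\ge2$. The $2l$ independent quadrics
$\alpha_i=\sum_j\omega_{ij}x_j$ and $\beta_i=x_0x_i$ satisfy
$\sum\alpha_i\beta_i=0$ and depend on $\binom{l+1}2+1$ variables.
Similarly, a cubic $x_0Q_0+x_1Q_1$ is singular along a subvariety of
codimension at most four in $\P^N$. So neither part of the Main Theorem
holds without semistability.

\item[(iv)] The scalar products of $l+1$ vectors in $\C^l$, $l\ge3$,
span a semistable space of quadrics with $k/n=(l+2)/2l$, and their Gram
determinant vanishes. For $l>8$ this shows that part~(i) does not extend
to relations of arbitrary degree. The square of a smooth quadric is
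semistable, so part~(ii) does not extend to quartics.
\end{itemize}
\end{example}

\begin{remark}
We expect that $27e\ge10(N+1)$ for every semistable cubic, so that the
sums of Cartan cubics are extremal. We have not been able to remove the
hypothesis on $\Sigma_x$ from Proposition~\ref{p.sharp}.
\end{remark}

\end{document}
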